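# A short proof of the compactness theorem for SL(2;ℂ) generalizations of the 4-dimensional anti-self dual equations

Claude

*Autonomous unpublished manuscript*

Taubes extended Uhlenbeck's compactness theorem to the Kapustin–Witten equations with structure group SO(3). This paper gives a short proof of his theorem. The main step is a hole-filling estimate for the part of the Higgs field that is transverse to a chosen tangent direction. The argument also shows that the convergence is smooth away from the singular set, and that the norm of the limit is Hölder continuous at the bubbling points.

## 1. Introduction

Theorem 1.1 below is a local compactness theorem. Its special cases in Theorem 1.2 contain the two main theorems of [T1].

### a) The equations

Let $X$ be a connected, oriented Riemannian 4-manifold without boundary, not necessarily compact, and let $P\to X$ be a principal SO(3) bundle. Identify the Lie algebra with $\mathfrak{su}(2)$, with inner product $-\frac12\operatorname{trace}(st)$. The bracket is then twice the cross product.

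The unknowns are a connection $A$ on $P$ and a 1-form $\mathfrak a$ with values in $\operatorname{ad}P$. Write $W=F_A-\mathfrak a\wedge\mathfrak a$. For $\tau\in[0,1]$, the equations of Kapustin and Witten [KW] are

$$\tau W^+=(1-\tau)(d_A\mathfrak a)^+,\qquad (1-\tau)W^-=-\tau(d_A\mathfrak a)^-,\qquad d_A^*\mathfrak a=0. \tag{1.1}$$

The *energy* of a solution is $\int_X(|W|^2+|d_A\mathfrak a|^2)$. It vanishes exactly when $A+i\mathfrak a$ is flat. Both (1.1) and the energy are unchanged when the metric is multiplied by a constant.

### b) The theorems

**Theorem 1.1**: *There are universal constants $\varepsilon>0$ and $\alpha\in(0,\frac12)$ for which the following holds. Let $(A_n,\mathfrak a_n)$ be smooth solutions of the $\tau_n$ versions of (1.1), with $\tau_n\to\tau$ and with energy at most $E$.*

- *Suppose that $\mathfrak a_n$ is bounded in $L^2$ on each compact set. Then there are a set $\Theta$ of at most $E/\varepsilon$ points, a principal SO(3) bundle $P_\infty\to X$, and a smooth solution $(A_\infty,\mathfrak a_\infty)$ on $P_\infty$ of the $\tau$ version of (1.1) with energy at most $E$. There are also isomorphisms $g_n:P_\infty|_{X-\Theta}\to P|_{X-\Theta}$ such that a subsequence of $(g_n^*A_n,g_n^*\mathfrak a_n)$ converges smoothly to $(A_\infty,\mathfrak a_\infty)$ on compact subsets of $X-\Theta$.*

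- *Suppose that $r_n\to\infty$, that $a_n=r_n^{-1}\mathfrak a_n$ is bounded in $L^2$ on each compact set, and that $\|a_n\|_{L^2(U)}=1$ for a fixed open set $U$ with compact closure. Then the following exist.*

  1) *A set $\Theta$ of at most $E/\varepsilon$ points, and a function $f\ge0$ on $X$ that is locally in $C^{0,\alpha}\cap L^2_1$ and has nowhere dense zero locus. Put $Z=f^{-1}(0)-\Theta$ and $\Omega=X-(Z\cup\Theta)$.*

  2) *A Euclidean real line bundle $\mathcal I\to\Omega$ and an $\mathcal I$-valued 1-form $\nu$ with $d\nu=0$, $d^*\nu=0$ and $|\nu|=f$. For each $p\in X$, the function $\operatorname{dist}(\cdot,p)^{-1}|\nabla\nu|$, extended by zero, is locally square integrable on $X$.*

  3) *A connection $A_\infty$ on $P|_\Omega$ with $d_{A_\infty}^*F_{A_\infty}=0$, and an isometric, $A_\infty$-covariantly constant homomorphism $\sigma:\mathcal I\to\operatorname{ad}P|_\Omega$.*

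  *There are also automorphisms $g_n$ of $P|_\Omega$ such that the following hold along a subsequence.*

  i) *$(g_n^*A_n,g_n^*a_n)$ converges smoothly to $(A_\infty,\nu\otimes\sigma)$ on compact subsets of $\Omega$.*

  ii) *If $K\subset X-\Theta$ is compact, then $|a_n|\to f$ uniformly on $K$, and $g_n^*a_n\to\nu\otimes\sigma$ uniformly on $K\cap\Omega$.*

  iii) *On compact subsets of $X$, the functions $|a_n|$ are uniformly bounded and converge strongly to $f$ in $L^2_1$.*

**Theorem 1.2** (Taubes [T1, Theorems 1.1 and 1.2]): *Let $(A_n,\mathfrak a_n)$ solve the $\tau_n$ versions of (1.1), with $\tau_n$ convergent, in one of the following settings.*

- *The manifold is compact. Let $U$ be the whole manifold.*
- *The manifold is $\mathbb I\times M$, with $\mathbb I$ a compact interval and $M$ a closed, connected, oriented 3-manifold, and the energies are bounded. Let $U=I\times M$, where $I$ is an open interval with closure in the interior of $\mathbb I$.*

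*Put $r_n=\max(1,\|\mathfrak a_n\|_{L^2(U)})$. If $r_n$ has a bounded subsequence, then the conclusions of the first bullet of Theorem 1.1 hold on $U$.*

*Suppose instead that $r_n\to\infty$, and in the second setting that $\int_{\mathbb I\times M}|\mathfrak a_n|^2\le mr_n^2$ for a fixed $m$. Then the conclusions of the second bullet hold on $U$. The bounds and norms in Items 1), 2) and iii) can be taken over all of $U$.*

*In the compact setting, $E$ can be taken to be a universal multiple of $|p_1(\operatorname{ad}P)|$. In particular, if $p_1=0$ then $\Theta$ is empty and the limit in the first bullet is flat.*

Two hypotheses that are implicit in [T1] are explicit here: the manifold is connected, and flat connections obey $d_A^*\mathfrak a=0$. Theorems 1.3 and 1.4 of [T1] concern the finer structure of $Z$. They are proved in the sequel [T2] and are not discussed here.

### c) Earlier work

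The proof in [T1] bounds a curvature scale from below at points where $|a_n|$ is not small. This takes an approximate monotonicity formula for a frequency function of $(A_n,a_n)$, an improved curvature estimate when the frequency is small, and a long Liouville argument on $\mathbb R^4$. Hölder continuity of the limit comes last, from a lower bound for its frequency. The 3-dimensional theorems of Haydys–Walpuski [HW] and Walpuski–Zhang [WZ] also rest on a frequency function for the sequence.

Here the Hölder estimate comes first, and no bound on the curvature is used in proving it. Let $v$ be a unit vector field. The function $|a|^2-|a(v)|^2$ is almost subharmonic. The main observation is that, by the first order equations, its Laplacian controls the *whole* energy density of $a$, up to $|d_Aa|^2$. Conversely, the Poincaré inequality bounds the mean of this function by the energy when $v$ is well chosen. Comparing the two statements gives geometric decay.

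Several ingredients come from [T1]: the definition of $\Theta$, the tensor $\langle a\otimes a\rangle$, the near subharmonicity of $|a(v)|^2$, the use of the length scale $1/r_n$, and the fact that the non-abelian components are massive.

The decay argument combines Widman's hole filling [Wi] with the use of convex functions for harmonic maps, as in [HKW] and [C]. Choosing $v$ afresh at each scale resembles the use of tilt-excess in [All].

Exponential decay of commutators by the maximum principle goes back to [JT]. Parker [P] proved exponential decay and smooth convergence for several gauge theories. For the complex anti-self dual equations, the arXiv version of his theorem assumes that the connections converge in $L^p_1$ for some $p>2$. No such assumption is needed below.

Almgren's frequency function ([Alm], [GL]) appears only once. It is applied to the limit, to show that $Z$ has no interior.

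### d) Outline of the proof

Section 2 collects standard material and proves the first bullet of Theorem 1.1. Section 3 proves the decay estimate, which is effective down to the scale $1/r_n$. Section 4 treats that scale and deduces that $|a_n|$ converges uniformly. Section 5 proves smooth convergence on $\Omega$. Section 6 studies the zero locus and completes the proofs. No result of [T1] is used.

### e) Conventions

The symbol $\kappa$ denotes a universal constant greater than 1. The symbol $c_0$ denotes a constant greater than 1 that may depend on the sequence and on a compact set under discussion, but not on $n$. Both may increase from line to line. The index $n$ is often dropped, and subsequences are not relabeled.

Subscripts $i,j,k$ refer to an orthonormal frame, and repeated ones are summed. Covariant derivatives are written $\nabla$, and $\Delta=\nabla_i\nabla_i$. The metric is $\mathfrak m$ and its curvature is $R$. A product $R*s$ denotes a linear expression in $s$ with coefficients from $R$; it acts only on tensor indices.

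## 2. Identities and standard tools

### a) The second order equations

Let $\mathcal F=W+i\,d_A\mathfrak a$ be the curvature of $A+i\mathfrak a$, and let $z$ be the unit complex number in the direction of $\tau+i(1-\tau)$. For any pair $(A,\mathfrak a)$,

$$|\mathcal F|^2=2|(\operatorname{Re}z\mathcal F)^+|^2+2|(\operatorname{Im}z\mathcal F)^-|^2-*\operatorname{Re}\big(z^2\langle\mathcal F\wedge\mathcal F\rangle\big). \tag{2.1}$$

The first two terms on the right vanish exactly when the first two equations in (1.1) hold. The last term is a Chern–Weil form. So if $X$ is compact, the energy of a solution is at most $\kappa|p_1(\operatorname{ad}P)|$.

For any $X$, (2.1) shows that a solution minimizes the integral of $|\mathcal F|^2+|d_A^*\mathfrak a|^2$ under compactly supported variations. By the Weitzenböck formula, this integrand differs by a divergence from

$$|F_A|^2+|\nabla\mathfrak a|^2+|\mathfrak a\wedge\mathfrak a|^2+\operatorname{Ric}(\mathfrak a,\mathfrak a).$$

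A solution therefore obeys the Euler–Lagrange equations of the latter, as observed in [KW]:

$$\Delta\mathfrak a_j+[\mathfrak a_i,[\mathfrak a_i,\mathfrak a_j]]=\operatorname{Ric}_{jk}\mathfrak a_k,\qquad \nabla_iF_{ij}=[\mathfrak a_i,\nabla_j\mathfrak a_i]. \tag{2.2}$$

Put $a=r^{-1}\mathfrak a$, taking $r=1$ in the setting of the first bullet of Theorem 1.1. Define two positive semidefinite tensors by

$$T_{jk}=\langle a_j,a_k\rangle,\qquad \mu_{jk}=\langle\nabla_ia_j,\nabla_ia_k\rangle+r^2\langle[a_i,a_j],[a_i,a_k]\rangle.$$

Let $e=\operatorname{trace}\mu=|\nabla a|^2+2r^2|a\wedge a|^2$. The first equation in (2.2) gives

$$\tfrac12\Delta T=\mu+R*T,\qquad \tfrac12\Delta|a|^2=e+\operatorname{Ric}(a,a). \tag{2.3}$$

Apply the mean value inequality to the second identity, and also integrate it against a cutoff function. Since $a_n$ is locally bounded in $L^2$, the result for each compact set $K$ is

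$$\sup_K|a_n|^2+\int_Ke_n\le c_0. \tag{2.4}$$

### b) Small energy

Two theorems of Uhlenbeck are used. Both concern the unit ball $B\subset\mathbb R^4$.

- **(U1)** [U1, Theorem 1.3]. Let $p\in\{2,3\}$. An $L^p_1$ connection on $B\times SO(3)$ whose curvature has sufficiently small $L^2$ norm is $L^p_2$ gauge equivalent to one with $d^*A=0$ and $\|A\|_{L^p_1}\le\kappa\|F_A\|_{L^p}$.
- **(U2)** [U2, Theorem 2.1]. Given a smooth connection over $B-\{0\}$ with square integrable curvature, there is an $L^2_{2,\rm loc}$ trivialization over a smaller punctured ball in which the connection form is in $L^2_1$ of the unpunctured ball.

**Lemma 2.1**: *There is a universal $\varepsilon>0$ with the following property. Give $B$ a smooth metric that is within $\varepsilon$ of the Euclidean metric in $C^1$. Let $(A,\mathfrak a)$ be an $L^2_1$ solution of any version of (1.1) with $\int_B(|W|^2+|\mathfrak a|^4)\le2\varepsilon$. Then, in a suitable gauge, $(A,\mathfrak a)$ is smooth on the ball of radius $\frac12$. Its $C^\ell$ norms there are bounded in terms of $\ell$ and bounds for the derivatives of the metric.*

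***Proof***: Use (U1) with $p=2$. Then $u=(A,\mathfrak a)$ is small in $L^4$. Equation (1.1) and the gauge condition take the form $\mathcal Du+\mathcal Eu=0$. Here $\mathcal D$ is the Euclidean operator $(d^+\oplus d^*)\oplus(d^-\oplus d^*)$ applied to

$$\big(\tau A-(1-\tau)\mathfrak a,\ (1-\tau)A+\tau\mathfrak a\big).$$

The linear operator $\mathcal E$ contains the metric error and the quadratic term, with one factor of $u$ frozen. By the Sobolev inequality, $\mathcal E:L^p_1\to L^p$ has small norm for $p=2$ and $p=3$.

Convolution with the fundamental solution of $\mathcal D$ defines a bounded map $\mathcal G:L^p(B)\to L^p_1(B)$. For a cutoff function $\chi$, one has $(1+\mathcal G\mathcal E)(\chi u)=\mathcal Gw$ with $|w|\le\kappa|d\chi||u|$. The operator $1+\mathcal G\mathcal E$ is invertible on both $L^2_1$ and $L^3_1$, so $\chi u$ is bounded in $L^3_1$. This is above the critical exponent, and elliptic bootstrapping gives the rest. ∎

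Pass to a subsequence such that the measures $|W_n|^2\,d\mathrm{vol}$ converge weakly. Define $\Theta$ to be the set of atoms of the limit with mass at least $\varepsilon$. It has at most $E/\varepsilon$ points, and

$$\text{each point of } X-\Theta \text{ is the center of a ball on which } \textstyle\int|W_n|^2\le\varepsilon \text{ for all large } n. \tag{2.5}$$

### c) Patching

**Lemma 2.2**: *Let $V\subset X$ be open. Let $A_n$ be connections on $P|_V$ and let $b_n$ be $\operatorname{ad}P$-valued 1-forms on $V$. Suppose that $F_{A_n}$, $b_n$ and each of their covariant derivatives are bounded on compact sets, uniformly in $n$. Then there are automorphisms $g_n$ of $P|_V$ such that a subsequence of $(g_n^*A_n,g_n^*b_n)$ converges smoothly on compact sets.*

***Proof***: It is enough to treat $A_n$, since Arzelà–Ascoli then applies to $b_n$. Use only gauge transformations that are sections of the SU(2) bundle associated to $P$ by conjugation. Over a ball every automorphism lifts to such a section, and radial gauges give a convergent subsequence there.

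The passage from balls to compact sets is the argument of [DK, §4.4.2]; see also [Wa]. Suppose that $u_n^*A_n$ and $v_n^*A_n$ converge on two open sets. Then a subsequence of $u_n^{-1}v_n$ converges smoothly on the overlap. Replace $u_n$ and $v_n$ by $u_nu_N^{-1}$ and $v_nv_N^{-1}$, with $N$ large and fixed. On a given compact part of the overlap, $u_n^{-1}v_n$ is now $\exp\xi_n$ with $\xi_n$ small and convergent. The transformations $u_n\exp(\chi\xi_n)$, with $\chi$ a cutoff function, interpolate between the two. Finitely many such steps handle any compact set.

If $V$ is not compact, exhaust it by compact smooth domains $K_j$ such that no component of $V-K_j$ has compact closure in $V$. Then $H^4(V,K_j;\mathbb Z)=0$. Since SU(2) is 2-connected, every gauge transformation over $K_j$ extends to $V$.

There are thus nested subsequences and transformations $u_{j,n}$ on $V$ with $u_{j,n}^*A_n$ convergent on $K_j$. A subsequence of $u_{j+1,n}^{-1}u_{j,n}$ converges on $K_j$. Multiply $u_{j+1,n}$ on the right by an extension of this limit. The limit connections then agree on $K_j$, and a diagonal sequence finishes the proof. ∎

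### d) Proof of the first bullet of Theorem 1.1

By (2.4), the forms $\mathfrak a_n$ are locally uniformly bounded, and $\nabla\mathfrak a_n$ and $F_{A_n}$ are locally bounded in $L^2$. By (2.5), Lemma 2.1 applies after rescaling to a small ball about each point of $X-\Theta$. Lemma 2.2 then gives a smooth limit on $X-\Theta$, whose energy is at most $E$ by Fatou's lemma.

Near a point of $\Theta$, the limit has $\mathfrak a_\infty$ bounded, and $F_{A_\infty}$ and $\nabla\mathfrak a_\infty$ square integrable. In the gauge given by (U2), it is an $L^2_1$ solution on a ball about that point. Lemma 2.1 makes it smooth on a smaller ball. Away from the center, the resulting trivialization relates two smooth connections, so it is smooth. These trivializations extend $P|_{X-\Theta}$ to the required bundle $P_\infty$. ∎

The hypotheses of the second bullet of Theorem 1.1 are assumed from now on.

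## 3. The decay estimate

Fix a compact set $K\subset X$. Choose $\rho_0\le1$ so that, for each $x\in K$, normal coordinates exist on the ball of radius $2\rho_0$ about $x$ and the metric there is within a factor of 2 of the Euclidean one. Fix $x\in K$ and write $B_\rho$ for the ball of radius $\rho$ about $x$. Mean values over $B_\rho$ are taken with respect to the Euclidean measure in these coordinates.

Extend each unit vector $v\in T_xX$ by radial parallel transport. Let $\Pi_v$ be the orthogonal projection onto $v^\perp$. Its first two derivatives are bounded by $c_0$. Define

$$u_v=\langle\Pi_v,T\rangle=|a|^2-|a(v)|^2,\qquad \mu_v=\langle\Pi_v,\mu\rangle\ge0.$$

Let $h_v(\rho)$ be the mean of $u_v$ over $B_\rho$, and put

$$h(\rho)=\min_vh_v(\rho),\qquad D(\rho)=\rho^{-2}\int_{B_\rho}e.$$

**Proposition 3.1**: *There is a universal $\alpha\in(0,\frac12)$ such that the following hold, with $c_0$ independent of $x\in K$.*

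- *$D(\rho)\le c_0\big(\rho^{2\alpha}+(r\rho)^{-2}\big)$ for all $\rho\le\rho_0/2$.*
- *If $r\ge\rho_0^{-2}$, there is a unit vector $v$ such that $h_v(\rho)\le c_0r^{-\alpha}$ for all $\rho\le r^{-1/2}$.*

### a) Two pointwise inequalities

**Lemma 3.2**: *At each point,*

$$e\le4\mu_v+2|d_Aa|^2\ \text{ for every unit vector } v,\qquad\text{and}\qquad \min_vu_v\le|a\wedge a|.$$

***Proof***: Take a frame whose first vector is $v$, and let $j$ run over $2,3,4$. Since $d_A^*a=0$,

$$|\nabla_1a_1|^2\le3\sum_j|\nabla_ja_j|^2.$$

The definition of $d_Aa$ gives

$$\sum_j|\nabla_ja_1|^2\le2\sum_j|\nabla_1a_j|^2+2|d_Aa|^2.$$

Finally, $\sum_i|[a_i,a_1]|^2=\sum_j|[a_1,a_j]|^2$. The three sums on the right, the last multiplied by $r^2$, are disjoint parts of $\mu_v$. Hence $\mu_{11}\le3\mu_v+2|d_Aa|^2$. The first inequality follows because $e=\mu_{11}+\mu_v$.

For the second inequality, use the singular value decomposition. It gives a frame in which $a_4=0$ and $a_1,a_2,a_3$ are orthogonal with nonincreasing lengths. Then $|a_2|^2+|a_3|^2\le2|a_1||a_2|=|[a_1,a_2]|\le|a\wedge a|$. ∎

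### b) Proof of Proposition 3.1

Throughout, $\rho\le\rho_0$.

*Step 1*: Let $\varphi$ be the radial function that vanishes outside $B_\rho$ and has Euclidean Laplacian

$$|B_\rho|^{-1}1_{B_\rho}-|B_{\rho/2}|^{-1}1_{B_{\rho/2}}.$$

It is $C^{1,1}$ and strictly decreasing in the radius on $B_\rho$. By scaling, $\varphi\ge\kappa^{-1}\rho^{-2}$ on $B_{\rho/2}$, and its Euclidean derivatives of order $\ell\le2$ are at most $\kappa\rho^{-2-\ell}$.

Pair the first identity in (2.3) with $\varphi\Pi_v$ and integrate by parts twice. The tensor $\Delta(\varphi\Pi_v)$ differs by at most $c_0\rho^{-3}$ from $\Pi_v$ times the Euclidean Laplacian of $\varphi$. Also $|T|\le c_0$ by (2.4). Therefore

$$0\le\kappa^{-1}\rho^{-2}\int_{B_{\rho/2}}\mu_v\le h_v(\rho)-h_v(\rho/2)+c_0\rho. \tag{3.1}$$

Take $v$ with $h_v(\rho)=h(\rho)$. Lemma 3.2 and the bound $\int|d_Aa|^2\le Er^{-2}$ turn (3.1) into

$$D(\rho/2)\le\kappa\big(h(\rho)-h(\rho/2)\big)+c_0\big(\rho+(r\rho)^{-2}\big). \tag{3.2}$$

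*Step 2*: This step proves the converse inequality

$$h(\rho)\le\kappa D(\rho)+c_0\big(\rho^2+(r\rho)^{-2}\big). \tag{3.3}$$

For every $v$, the gradient of $\sqrt{u_v}=|\Pi_va|$ is bounded by the same function $q=|\nabla a|+c_0$. Given $y\in B_\rho$, Lemma 3.2 supplies $v$ with $u_v(y)\le|a\wedge a|(y)$. Integrating along the coordinate segment from $y$ to $y'\in B_\rho$ gives

$$u_v(y')\le2|a\wedge a|(y)+\kappa\rho^2\int_0^1q^2\big((1-t)y+ty'\big)\,dt.$$

Take the mean over $y'$. The left side is then at least $h(\rho)$, and the right side does not involve $v$. Now take the mean over $y$.

For each $t$, the double mean of $q^2((1-t)y+ty')$ is at most 16 times the mean of $q^2$ over $B_\rho$. To see this, integrate first in $y'$ if $t\ge\frac12$, and first in $y$ otherwise. Finally, $2|a\wedge a|\le\rho^2r^2|a\wedge a|^2+(r\rho)^{-2}$. These bounds give (3.3).

*Step 3*: Insert (3.2) into the $\rho/2$ version of (3.3), and move the term $\kappa h(\rho/2)$ to the left. With the universal constant $\theta=\kappa/(1+\kappa)<1$, the result is

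$$h(\rho/2)\le\theta h(\rho)+c_0\big(\rho+(r\rho)^{-2}\big).$$

Fix $\alpha\in(0,\frac12)$ with $2^{2\alpha}\theta<1$. Iterate from a radius in $(\rho_0/2,\rho_0]$, where $h\le c_0$. Summing two geometric series gives

$$h(\rho)\le c_0\big(\rho^{2\alpha}+(r\rho)^{-2}\big).$$

With (3.2), this proves the first bullet.

It also gives a vector $v$ with $h_v(r^{-1/2})\le c_0r^{-\alpha}$. By (3.1), $h_v(\rho/2)\le h_v(\rho)+c_0\rho$. So the same bound holds, with a larger $c_0$, at all radii $2^{-\ell}r^{-1/2}$. Passing to the radii in between costs a factor of at most 16. This proves the second bullet. ∎

## 4. Convergence in the $C^0$ topology

By (2.4), a subsequence of $f_n=|a_n|$ converges weakly in $L^2_{1,\rm loc}$ and strongly in $L^2_{\rm loc}$. Call the limit $f$. It has $L^2$ norm 1 on $U$. Since $|df_n|^2\le e_n$, Proposition 3.1 gives $\int_{B_\rho}|df|^2\le c_0\rho^{2+2\alpha}$. By Morrey's Dirichlet growth theorem, $f$ is locally in $C^{0,\alpha}$ on all of $X$. Define $Z$ and $\Omega$ as in Theorem 1.1.

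**Proposition 4.1**: *The functions $f_n$ converge uniformly to $f$ on compact subsets of $X-\Theta$.*

### a) The scale $1/r_n$

Call $r_n^2\mathfrak m$ the *rescaled metric*. The norm of $\mathfrak a_n$ in this metric is $f_n$.

**Lemma 4.2**: *Let $K\subset X-\Theta$ be compact, and measure norms with the rescaled metric. Then $\mathfrak a_n$, $F_{A_n}$ and each of their covariant derivatives are bounded on $K$, uniformly in $n$. Moreover,*

$$|\mathfrak a_n\wedge\mathfrak a_n|+|\nabla\mathfrak a_n|+|\nabla^2\mathfrak a_n|+|\mathfrak a_n|\big(|F_{A_n}|+|\nabla F_{A_n}|\big)\to0\quad\text{uniformly on }K. \tag{4.1}$$

***Proof***: By (2.4) and (2.5), Lemma 2.1 applies for large $n$ to all balls of a fixed small rescaled radius with center in $K$. This gives the first assertion.

It suffices to prove (4.1) along a subsequence of an arbitrary sequence $x_n\in K$. Take normal coordinates at $x_n$ for the rescaled metric, with first axis along the vector $v$ from Proposition 3.1. Use the radial gauge. By the first assertion, applied to a compact neighborhood of $K$, a subsequence converges smoothly on compact sets. The limit $(A,\mathfrak a)$ is a solution on Euclidean $\mathbb R^4$ with energy at most $E$.

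The second bullet of Proposition 3.1 forces $\mathfrak a=\phi\,dx^1$ for a section $\phi$. Hence $\mathfrak a\wedge\mathfrak a=0$, and both $F_A$ and $d_A\mathfrak a$ are square integrable.

The equation $d_A^*\mathfrak a=0$ says that $\nabla_1\phi=0$. So $|\phi|$ is independent of $x^1$, and $|\nabla\phi|=|d_A\mathfrak a|$. By (2.3), $|\nabla\phi|^2=\frac12\Delta|\phi|^2$. This function is thus independent of $x^1$ and integrable on $\mathbb R^4$, so it vanishes.

If $\phi\ne0$, then $F_A$ commutes with $\phi$ and so is $\phi$ times a real 2-form. That form is closed by the Bianchi identity, coclosed by (2.2), and square integrable. It is therefore zero. In either case every term of (4.1) vanishes for the limit. ∎

### b) Proof of Proposition 4.1

Let $\bar f_n(x,\rho)$ be the mean of $f_n$ over the ball of radius $\rho$ about $x$ in the original metric. Apply the Poincaré inequality and Proposition 3.1 on dyadic radii and sum. For $s\le\rho\le\rho_0/2$, this gives

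$$|\bar f_n(x,s)-\bar f_n(x,\rho)|\le c_0\big(\rho^\alpha+(r_ns)^{-1}\big).$$

Fix $L\ge1$ and $\rho$, and take $s=L/r_n$. By (4.1), $f_n(x)-\bar f_n(x,s)\to0$ uniformly on a given compact set $K\subset X-\Theta$. Meanwhile $\bar f_n(x,\rho)$ converges uniformly to the corresponding mean of $f$, which is within $c_0\rho^\alpha$ of $f(x)$. Hence

$$\limsup_n\,\sup_K|f_n-f|\le c_0(\rho^\alpha+L^{-1}).$$

Let $\rho\to0$ and $L\to\infty$. ∎

## 5. The data $\mathcal I$, $\nu$, $A_\infty$ and $\sigma$

**Proposition 5.1**: *On each compact subset of $\Omega$, the tensors $[\mathfrak a_i,\mathfrak a_j]$, $[\mathfrak a_i,\nabla_j\mathfrak a_k]$ and $[\mathfrak a_i,F_{jk}]$ tend to zero exponentially in $r_n$. So does each of their covariant derivatives.*

### a) Proof of Proposition 5.1

Work on a compact subset of $\Omega$ with the rescaled metric, and take $n$ large. Changing the metric costs only powers of $r_n$, which do not affect the statement. Write $o(1)$ for quantities that tend to zero uniformly.

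Proposition 4.1 gives $c_0^{-1}\le|\mathfrak a|\le c_0$. By Lemma 4.2, each of $\mathfrak a\wedge\mathfrak a$, $\nabla\mathfrak a$, $\nabla^2\mathfrak a$, $F$ and $\nabla F$ is $o(1)$. So are $R$ and $\nabla R$. Put

$$\Psi=(\mathfrak a,\nabla\mathfrak a,F),\qquad Y=[\mathfrak a,\Psi],$$

where $Y$ is the tensor of all brackets of a component of $\mathfrak a$ with a component of $\Psi$. Then $Y$ and $\nabla\Psi$ are $o(1)$. The goal is exponential decay of $Y$.

*Step 1*: At a given point, choose a component of $\mathfrak a$ of length at least $|\mathfrak a|/2$. Let $s^\perp$ denote the part of $s\in\operatorname{ad}P$ orthogonal to that component. Since the bracket is twice the cross product,

$$|s^\perp|\le c_0|[\mathfrak a,s]|,\qquad |[s,t]|\le\kappa\big(|s||t^\perp|+|s^\perp||t|\big),\qquad [s,t]-[s,t]^\perp=[s^\perp,t^\perp]. \tag{5.1}$$

It follows that $|\Psi^\perp|\le c_0|Y|$ and $|Y-Y^\perp|\le c_0|Y|^2$. As $Y=o(1)$, the latter bound gives

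$$|[\mathfrak a,Y]|\ge c_0^{-1}|Y|. \tag{5.2}$$

Also, $[\mathfrak a,\nabla\Psi]=\nabla Y-[\nabla\mathfrak a,\Psi]$. With (5.1), this gives

$$|(\nabla\Psi)^\perp|\le c_0(|\nabla Y|+|Y|). \tag{5.3}$$

*Step 2*: Let $\mathcal Ls=\Delta s+[\mathfrak a_i,[\mathfrak a_i,s]]$. The first equation in (2.2) says that $\mathcal L\mathfrak a=R*\mathfrak a$. Differentiate it, commute derivatives, and use the second equation in (2.2) with the Jacobi identity. This gives

$$\mathcal L(\nabla_j\mathfrak a_k)=2[F_{ij},\nabla_i\mathfrak a_k]-2[\nabla_j\mathfrak a_i,[\mathfrak a_i,\mathfrak a_k]]+R*\nabla\mathfrak a+\nabla R*\mathfrak a.$$

Put $J_j=[\mathfrak a_i,\nabla_j\mathfrak a_i]$. The Bianchi identity and (2.2) give

$$\Delta F_{jk}=(d_AJ)_{jk}+2[F_{ij},F_{ik}]+R*F. \tag{5.4}$$

Expanding $d_AJ$ turns this into

$$\mathcal LF_{jk}=2[\nabla_j\mathfrak a_i,\nabla_k\mathfrak a_i]+2[F_{ij},F_{ik}]+R*F+R*(\mathfrak a\wedge\mathfrak a).$$

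By (5.1), the bracket terms in the formulas for $\mathcal L(\nabla\mathfrak a)$ and $\mathcal LF$ have norm $o(1)|Y|$. So does $R*(\mathfrak a\wedge\mathfrak a)$. The remaining terms are linear in $\Psi$, act only on tensor indices, and have $o(1)$ coefficients. Consequently

$$|[\mathcal L\mathfrak a,\Psi]|+|[\mathfrak a,\mathcal L\Psi]|\le o(1)|Y|.$$

*Step 3*: The Leibniz rule gives

$$\mathcal LY=[\mathcal L\mathfrak a,\Psi]+[\mathfrak a,\mathcal L\Psi]+2[\nabla_i\mathfrak a,\nabla_i\Psi]+2\big[[\mathfrak a_i,\mathfrak a],[\mathfrak a_i,\Psi]\big].$$

Step 2 bounds the first two terms. The last term has norm at most $\kappa|\mathfrak a\wedge\mathfrak a||Y|$. By (5.1) and (5.3), the third has norm at most

$$\kappa\big(|\nabla\mathfrak a||(\nabla\Psi)^\perp|+|\Psi^\perp||\nabla\Psi|\big)\le o(1)(|\nabla Y|+|Y|).$$

Thus $|\mathcal LY|\le o(1)(|\nabla Y|+|Y|)$. With (5.2), this gives

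$$\tfrac12\Delta|Y|^2=|\nabla Y|^2+|[\mathfrak a,Y]|^2+\langle\mathcal LY,Y\rangle\ge c_0^{-1}|Y|^2.$$

*Step 4*: Let $y$ be the function $|Y|^2$ just considered. Then $y\le1$, and in the original metric $\Delta y\ge c_0^{-1}r^2y$. On a ball in $\Omega$ with center $x$ and fixed small radius $\rho$, compare $y$ with

$$\exp\big(\delta r(\operatorname{dist}(x,\cdot)^2-\rho^2)\big).$$

For small fixed $\delta$ and large $r$, this is a supersolution that equals 1 on the boundary. The maximum principle gives $y(x)\le\exp(-\delta r\rho^2)$.

By Lemma 4.2, each covariant derivative of $Y$ is bounded in the rescaled metric. A vector valued function on $[0,1]$ obeys $|s'(0)|\le2t^{-1}\sup|s|+t\sup|s''|$ for all $t\in(0,1]$. Apply this along geodesics, using parallel transport and $t=(\sup|s|)^{1/2}$. By induction, every covariant derivative of $Y$ decays exponentially. ∎

### b) Smooth convergence

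Return to the original metric and work on compact subsets of $\Omega$. By Proposition 5.1, $\mathfrak a_n\wedge\mathfrak a_n\to0$, so $F_{A_n}$ is bounded in $L^2$.

Lemma 4.2 bounds $F_{A_n}$ and each derivative of $\mathfrak a_n$ by a power of $r_n$. Proposition 5.1 and (5.1) then show that $[F_{ij},F_{ik}]$ tends to zero. Likewise, $J$ and $[\mathfrak a_i,[\mathfrak a_i,\mathfrak a_j]]$ tend to zero with all of their covariant derivatives.

Equation (5.4) now gives $\Delta|F|^2\ge-c_0(|F|^2+1)$. By the mean value inequality, $|F_{A_n}|\le c_0$.

On a small ball, (U1) with $p=3$ therefore supplies Coulomb gauges in which $A_n$ is bounded in $L^3_1$. In these gauges, (2.2) is an elliptic system:

$$d_A^*F_A=-J,\qquad d^*A=0,\qquad \Delta a_j-\operatorname{Ric}_{jk}a_k=-r^{-1}[\mathfrak a_i,[\mathfrak a_i,\mathfrak a_j]].$$

The right hand sides are bounded with all covariant derivatives. The first two equations bound $A_n$ in $L^{12/5}_2\subset C^0$ on a smaller ball. Bootstrapping then bounds $A_n$ and $a_n$ in every $C^\ell$. By Lemma 2.2, there are automorphisms $g_n$ of $P|_\Omega$ such that a subsequence of $(g_n^*A_n,g_n^*a_n)$ converges smoothly on compact sets.

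Call the limit $(A_\infty,b)$. Proposition 5.1 and the bound $\int|d_{A_n}a_n|^2\le Er_n^{-2}$ give

$$|b|=f>0,\quad [b_i,b_j]=0,\quad [b_i,\nabla_jb_k]=0,\quad d_{A_\infty}b=0,\quad d_{A_\infty}^*b=0,\quad d_{A_\infty}^*F_{A_\infty}=0.$$

The first two identities show that the components of $b$ span a line subbundle $\mathcal I\subset\operatorname{ad}P|_\Omega$. Let $\sigma$ be its inclusion and write $b=\nu\otimes\sigma$. The third identity shows that $\sigma$ is covariantly constant. The next two then give $d\nu=0$ and $d^*\nu=0$.

This proves Items 3) and i) of Theorem 1.1, and the first sentence of Item 2). It also completes Item ii). Indeed, given $\delta>0$, the convergence is uniform on $K\cap\{f\ge\delta\}$ by Item i). On the rest of $K\cap\Omega$, Proposition 4.1 gives $|g_n^*a_n-\nu\otimes\sigma|\le3\delta$ for large $n$.

## 6. The zero locus

Extend $\nu\otimes\nu$ and $|\nabla\nu|$ by zero over $X-\Omega$.

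### a) No energy is lost

**Lemma 6.1**: *The functions $e_n$ converge to $|\nabla\nu|^2$ in $L^1$ on compact subsets of $X$.*

***Proof***: By Section 5, the convergence is uniform on compact subsets of $\Omega$. So it suffices to show that any weak limit $\mathfrak e$ of the measures $e_n\,d\mathrm{vol}$ gives no mass to $X-\Omega$. Proposition 3.1 gives $\mathfrak e(B_\rho)\le c_0\rho^{2+2\alpha}$. Thus $\mathfrak e(\Theta)=0$.

Let $\psi\ge0$ be smooth with compact support. The limit of (2.3) gives

$$\int\psi\,d\mathfrak e\le-\int f\langle df,d\psi\rangle+c_0\int\psi f^2.$$

By mollification, this also holds when $\psi$ is only continuous and in $L^2_1$. Take $\psi=\chi\max(0,1-f/\delta)$, with $\chi\ge0$ a cutoff function. Then

$$\int_{\{f=0\}}\chi\,d\mathfrak e\le\int_{\{0<f<\delta\}}\chi|df|^2+c_0\delta.$$

The right side tends to zero with $\delta$. ∎

One has $|df_n|^2\le e_n$, and $df_n\to df$ locally uniformly on $\Omega$, and $df=0$ almost everywhere off $\Omega$. So Lemma 6.1 gives $f_n\to f$ in $L^2_{1,\rm loc}$. With (2.4), this is Item iii).

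The lemma also gives $\int_{B_\rho(p)}|\nabla\nu|^2\le c_0\rho^{2+2\alpha}$. Summing over dyadic annuli about $p$ completes Item 2).

### b) The zero locus has no interior

*Step 1*: From now on, put $T=\nu\otimes\nu$ and $\mu_{jk}=\langle\nabla_j\nu,\nabla_k\nu\rangle$, both extended by zero. Since $d\nu=0$, these are the limits on $\Omega$ of $T_n$ and $\mu_n$.

The bounds $|\nabla T_n|^2\le c_0e_n$ and $|\mu_n|\le e_n$ with Lemma 6.1 show that $T_n\to T$ in $L^2_{1,\rm loc}$ and $\mu_n\to\mu$ in $L^1_{\rm loc}$. Hence (2.3) holds for the limit as an identity of distributions on $X$. Moreover, $|\nabla T|\le2f|\nabla\nu|$ almost everywhere.

Let $S=T-\frac12f^2\mathfrak m$. Its divergence vanishes on $\Omega$ because $\nu$ is closed and coclosed. Since $\nabla S=0$ almost everywhere off $\Omega$, the divergence vanishes on all of $X$. Commuting the divergence with $\Delta$ gives $\operatorname{div}\Delta S=R*\nabla S+\nabla R*S$.

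Meanwhile, (2.3) says that $\frac12\Delta S=\mu-\frac12|\nabla\nu|^2\mathfrak m+R*T$. So the distributional divergence of $\mu-\frac12|\nabla\nu|^2\mathfrak m$ is a function, and

$$\big|\operatorname{div}\big(\mu-\tfrac12|\nabla\nu|^2\mathfrak m\big)\big|\le c_0(f|\nabla\nu|+f^2). \tag{6.1}$$

*Step 2*: Suppose that $f^{-1}(0)$ has nonempty interior. The interior is not all of $X$, so it has a boundary point. Choose $p$ in the interior and close to that point. There is then a radius $\rho_1>0$, less than the injectivity radius at $p$, such that $f$ vanishes on $B_{\rho_1}(p)$ but on no larger ball about $p$. For $\rho>\rho_1$, put

$$H(\rho)=\int_{\partial B_\rho}f^2,\qquad Q(\rho)=\int_{B_\rho}\big(|\nabla\nu|^2+\operatorname{Ric}(\nu,\nu)\big).$$

Both are absolutely continuous. The constants below may depend on $\rho_1$.

Integration along rays gives $H(\rho)\le c_0(\rho-\rho_1)\int_{B_\rho}|\nabla\nu|^2$. Integrating this in $\rho$ gives $\int_{B_\rho}f^2\le c_0(\rho-\rho_1)^2\int_{B_\rho}|\nabla\nu|^2$. So on a short interval $(\rho_1,\rho_2]$,

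$$0<\int_{B_\rho}(|\nabla\nu|^2+f^2)\le c_0Q,\qquad H\le c_0(\rho-\rho_1)Q. \tag{6.2}$$

*Step 3*: Test the second identity in (2.3) against radial functions. For almost every $\rho$, this gives $Q=\int_{\partial B_\rho}\langle\nu,\nabla_\rho\nu\rangle$. Hence

$$|H'-2Q|\le c_0H,\qquad Q^2\le H\int_{\partial B_\rho}|\nabla_\rho\nu|^2.$$

In particular, $H>0$ on $(\rho_1,\rho_2]$.

Next, test (6.1) against vector fields $\eta(\rho)\partial_\rho$ that vanish near $p$. By (6.2), for almost every $\rho$,

$$\Big|\int_{\partial B_\rho}\big(|\nabla\nu|^2-2|\nabla_\rho\nu|^2\big)\Big|\le c_0Q.$$

Therefore $Q'\ge2Q^2/H-c_0Q$, and so $(\log(Q/H))'\ge-c_0$. It follows that $Q/H$ stays bounded as $\rho$ decreases to $\rho_1$. This contradicts (6.2).

The closed set $f^{-1}(0)$ is thus nowhere dense. This completes Item 1), and with it the proof of Theorem 1.1. ∎

### c) Proof of Theorem 1.2

In the compact setting, (2.1) bounds the energy by $\kappa|p_1(\operatorname{ad}P)|$. Theorem 1.1 then applies with $X=U$.

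In the second setting, suppose first that $r_n$ has a bounded subsequence. Apply the first bullet of Theorem 1.1 with $X=U$. If instead $r_n\to\infty$, apply the second bullet with $X$ equal to the interior of $\mathbb I\times M$, and restrict the result to $U$. Since $U$ has compact closure in this $X$, the local bounds and the $L^2_1$ convergence hold over all of $U$. ∎
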